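# A short matrix proof of the Kofinas–Papistas theorem on IA-automorphisms of free metabelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kofinas and Papistas compared the lower central series of the IA-automorphism group of a free metabelian group with its Andreadakis filtration. We give a short, self-contained proof of all three parts of their theorem. In rank at least four, every degree follows from two identities between matrices of linear forms. In rank three, the failure is detected by a double divergence taken modulo 4.

## 1. Introduction

Let $M=F/F''$, where $F$ is free on $x_1,\dots,x_n$ and $n\ge2$. For $c\ge1$ put

$$A_c=\mathrm I_{c+1}\mathrm A(M)=\ker\big(\operatorname{Aut}M\to\operatorname{Aut}(M/\gamma_{c+1}M)\big),\qquad \Gamma_c=\gamma_c(A_1).$$

Thus $A_1=\mathrm{IA}(M)$, and $\Gamma_c\subseteq A_c$.

**Theorem** (Kofinas–Papistas [9, Theorem 1]).

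1. *If $n=2$, then $A_c=\Gamma_c$ for all $c\ge1$.*
2. *If $n=3$, then $A_3\ne\Gamma_3A_4$. In particular, $A_3\neq\Gamma_3$.*
3. *If $n\ge4$, then $A_c=\Gamma_cA_{c+1}$ for all $c\ge1$.*

In [9], $A_c/A_{c+1}$ is denoted $\mathcal L^{c+1}(\mathrm{IA}(M_n))$, and (3) is stated for $c\ge3$. The right-hand side of (3) is printed there with $\mathrm I_{c+1}\mathrm A$ in place of $\mathrm I_{c+2}\mathrm A$, which would make it the trivial group. The intended statement, surjectivity of the map $\rho_{n,c}$ of [9] onto $A_c/A_{c+1}$, is the one above.

**Previous work.** Bachmuth [2] represented $\mathrm{IA}(M)$ by matrices and proved that it consists of inner automorphisms when $n=2$. In [3] he found generators and ranks for the groups $A_c/A_{c+1}$.

Chein [5] found a non-tame automorphism in rank three. For $n\ge4$ he showed that every automorphism of $M$ agrees with a tame one modulo any given $\gamma_cM$ [6]. Bryant and Drensky [4] proved an analogue for Lie algebras in characteristic zero.

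The results closest to (3), both for $n\ge4$, are Satoh's identification of $A_c/A_{c+1}$, $c\ge2$, with the kernel of Morita's trace [11], and the Enomoto–Satoh computation of the abelianization of the Lie ring of positive-degree derivations of the free metabelian Lie ring [7].

The proof in [9] proceeds as follows.

- Part (1) uses Bachmuth's theorem and the centres of the groups $M/\gamma_cM$.
- Part (2) uses the proof of Chein's non-tameness theorem, Andreadakis's equality $\gamma_3\mathrm{IA}(F_3)=\mathrm I_4\mathrm A(F_3)$ [1], and a comparison between tame and arbitrary IA-automorphisms.
- Part (3) starts from Bachmuth's generators, rewrites them using the action of $\mathrm{GL}_n(\mathbb Z)$, and applies several families of group commutator identities with arbitrary exponents.

**What is new.** The contribution is the proof, which uses none of the results just listed.

- For (3), the leading terms of automorphisms are matrices over a polynomial ring, and their bracket is bilinear *over that ring*. The traceless ones form a module generated in degree one. So it suffices to treat degree two, which takes the two identities (7) and (8) below.
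- For (2), we give an explicit obstruction, $\sum\partial_i\partial_jX_{ij}$ modulo 4. It requires no information about $\operatorname{Aut}F_3$ or tameness.

Section 2 proves the classical facts we need about the Magnus–Fox–Bachmuth representation [10, 8, 2, 3], and Section 3 is a filtered form of Bachmuth's rank-two argument. Lemma 2 is a matrix version of the generation results in [3, 11]. Forming commutators with a spare index, as in (7), is a familiar device; see for example [12].

## 2. From automorphisms to matrices

We write $[x,y]=xyx^{-1}y^{-1}$ in groups and $[X,Y]=XY-YX$ for polynomial matrices. Products and brackets of additive groups denote additive spans.

Let $S=\mathbb Z[t_1,\dots,t_n]$, with homogeneous components $S_j$. Put $a_i=1+t_i$ and $R=\mathbb Z[a_1^{\pm1},\dots,a_n^{\pm1}]$, and let $\mathfrak m$ be the ideal $(t_1,\dots,t_n)$ of $R$. We expand elements of $R$ as power series in the $t_i$. Then $\mathfrak m^j$ consists of the elements with no terms of degree less than $j$.

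Let $x\mapsto\bar x$ be the abelianization map $x_i\mapsto a_i$, and let $e_1,\dots,e_n$ be the standard columns of $R^n$. Define $d\colon F\to R^n$ by

$$d(x_i)=e_i,\qquad d(xy)=d(x)+\bar x\,d(y).$$

This map descends to $M$ and is an injective homomorphism on $M'$ (Magnus [10]). Indeed, $R^n$ is the group of 1-chains of the Cayley graph of $\mathbb Z^n$, and $d(x)$ is the path traced by $x$. The graph has fundamental group $F'$, so $d$ identifies $F'/F''$ with its group of 1-cycles.

Applying $d$ to $xy=[x,y]yx$ gives $d([x,y])=(\bar x-1)d(y)-(\bar y-1)d(x)$. In particular,

$$k_{pq}:=d([x_p,x_q])=t_pe_q-t_qe_p,\qquad d([x,w])=(\bar x-1)d(w)\quad(w\in M'). \tag{1}$$

So $d(xwx^{-1})=\bar x\,d(w)$, and $Z:=d(M')$ is the $R$-span of the $k_{pq}$. Moreover,

$$d(\gamma_{c+1}M)=\mathfrak m^{c-1}Z=Z\cap\mathfrak m^cR^n\qquad(c\ge1). \tag{2}$$

The first equality follows from (1) by induction. For the second, suppose that $\sum r_{pq}k_{pq}\in\mathfrak m^cR^n$. The $k_{pq}$ are homogeneous of degree one, so the terms of the $r_{pq}$ of degree less than $c-1$ contribute zero in total and can be deleted.

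For an endomorphism $\varphi\colon x_i\mapsto w_ix_i$ of $M$ with all $w_i\in M'$, let $J(\varphi)$ be the matrix whose $i$th column is $d(\varphi(x_i))=e_i+d(w_i)$. This matrix determines $\varphi$. We have $d(\varphi(x))=J(\varphi)d(x)$, because both sides obey the same product rule and agree on generators. Hence $J(\varphi\psi)=J(\varphi)J(\psi)$.

By (2), an element $\varphi\in A_1$ lies in $A_c$ exactly when $J(\varphi)\equiv I\pmod{\mathfrak m^c}$. In that case let $\tau_c(\varphi)$ be the homogeneous part of $J(\varphi)$ of degree $c$. This is the Johnson homomorphism in matrix form.

Let $E^i_{pq}=k_{pq}e_i^{\mathsf T}$, the matrix with $k_{pq}$ in column $i$ and zeros elsewhere. Set

$$\mathfrak g_c=\sum_{i,p,q}S_{c-1}E^i_{pq},\qquad \mathfrak s_c=\{X\in\mathfrak g_c:\operatorname{tr}X=0\}.$$

By the above, $\tau_c\colon A_c\to\mathfrak g_c$ is a homomorphism with kernel $A_{c+1}$.

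**Lemma 1.**

(a) *We have $\Gamma_c\subseteq A_c$, $\ \tau_1(\Gamma_1)=\mathfrak g_1$, and $\tau_{c+1}(\Gamma_{c+1})=[\tau_c(\Gamma_c),\mathfrak g_1]$.*

(b) *If $c\ge2$ and $\varphi\in A_c$, then $\det J(\varphi)=1$ and $\tau_c(\varphi)\in\mathfrak s_c$.*

*Proof.* (a) For $p\notin\{i,q\}$, the map $x_i\mapsto[x_p,x_q]x_i$ fixing the other generators is an automorphism. (For $q=i$ it conjugates $x_i$ by $x_p$.) Its image under $\tau_1$ is $E^i_{pq}$, and these matrices span $\mathfrak g_1$.

The matrix identity $GHG^{-1}H^{-1}=I+[G-I,H-I]\,G^{-1}H^{-1}$ shows that, for $\varphi\in A_c$ and $\psi\in A_1$,

$$[\varphi,\psi]\in A_{c+1},\qquad \tau_{c+1}([\varphi,\psi])=[\tau_c(\varphi),\tau_1(\psi)].$$

The remaining assertions follow by induction.

(b) The determinant is a unit of $R$, so

$$\det J(\varphi)=\pm a_1^{m_1}\cdots a_n^{m_n}\equiv\pm\Big(1+\sum m_it_i\Big)\pmod{\mathfrak m^2}.$$

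Also $\det J(\varphi)\equiv1+\operatorname{tr}\tau_c(\varphi)\pmod{\mathfrak m^{c+1}}$. As $c\ge2$, the sign is $+$ and every $m_i$ is zero. Hence the determinant is $1$ and the trace is $0$. ∎

## 3. Rank two

*Proof of Theorem (1).* The case $c=1$ is a tautology, so let $c\ge2$ and $\varphi\in A_c$. By (2), the columns of $J(\varphi)-I$ are $u_1k_{12}$ and $u_2k_{12}$ with $u_i\in\mathfrak m^{c-1}$. By Lemma 1(b),

$$1=\det J(\varphi)=1-t_2u_1+t_1u_2.$$

Since $t_1$ is prime in $R$ and does not divide $t_2$, we get $u_i=t_if$ for a single $f\in R$. Comparing lowest degrees gives $f\in\mathfrak m^{c-2}$.

By (2), there is $w\in\gamma_cM$ with $d(w)=-fk_{12}$. Then $d([w,x_i])=u_ik_{12}$ by (1), so $\varphi(x_i)=[w,x_i]x_i=wx_iw^{-1}$. The conjugation homomorphism $M\to A_1$ maps $\gamma_cM$ into $\Gamma_c$. Hence $\varphi\in\Gamma_c$. ∎

## 4. The traceless matrices

The definition of $E^i_{pq}$ gives at once

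$$E^i_{pq}E^j_{rs}=(k_{rs})_i\,E^j_{pq}, \tag{3}$$

$$t_qE^i_{pi}-t_pE^i_{qi}=t_iE^i_{pq}, \tag{4}$$

where $(k_{rs})_i$ is the $i$th coordinate of $k_{rs}$. For distinct indices, $\operatorname{tr}E^i_{pq}=0$ and $\operatorname{tr}E^i_{pi}=t_p$.

**Lemma 2.** *Let $n\ge3$ and $c\ge1$. Then $\mathfrak s_c$ is spanned by the $S_{c-1}$-multiples of the matrices*

$$E^i_{pq}\quad(i,p,q\text{ distinct}),\qquad E^i_{pi}-E^j_{pj}\quad(i,j,p\text{ distinct}). \tag{5}$$

*In particular, $\mathfrak s_c=S_{c-1}\mathfrak s_1$.*

*Proof.* Let $U\subseteq\mathfrak s_c$ be this span. The group $\mathfrak g_c/U$ is generated by the classes of the matrices $(m/t_p)E^i_{pi}$, where $m$ is a monomial of degree $c$ divisible by $t_p$, and $i\neq p$. Such a matrix has trace $m$.

Its class does not depend on $i$, by the second family in (5). Nor does it depend on $p$: if another variable $t_q$ divides $m$, choose $i\notin\{p,q\}$ and multiply (4) by $m/(t_pt_q)$.

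Thus $\mathfrak g_c/U$ has one generator for each monomial $m$, and that generator has trace $m$. Monomials are linearly independent, so the trace is injective on $\mathfrak g_c/U$. Hence $U=\mathfrak s_c$. ∎

## 5. Rank at least four

*Proof of Theorem (3).* We claim that

$$S_1\mathfrak s_1\subseteq[\mathfrak s_1,\mathfrak g_1]. \tag{6}$$

It suffices to consider the product of a variable $t_l$ with a matrix in (5).

For the first family, choose $j\notin\{l,p,q\}$, allowing $j=i$. This is the only use of $n\ge4$. Then $E^j_{pq}\in\mathfrak s_1$, and (3) gives

$$t_lE^i_{pq}=[E^j_{pq},E^i_{lj}]. \tag{7}$$

For the second family, we may assume $l\ne j$ by interchanging $i$ and $j$. By (3), $[E^j_{pi},E^i_{lj}]=t_lE^i_{pi}-t_pE^j_{lj}$. So (4) gives

$$t_l(E^i_{pi}-E^j_{pj})=[E^j_{pi},E^i_{lj}]+t_jE^j_{lp}. \tag{8}$$

Here $E^j_{pi}\in\mathfrak s_1$. The last term is zero if $l=p$, and is covered by (7) otherwise. This proves (6).

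The bracket is $S$-bilinear. Multiplying (6) by $S_{c-1}$ and using Lemma 2, we obtain

$$\mathfrak s_{c+1}\subseteq[\mathfrak s_c,\mathfrak g_1]\qquad(c\ge1).$$

By Lemma 1(a) and induction, $\mathfrak s_c\subseteq\tau_c(\Gamma_c)$ for all $c\geq1$. For $c\ge2$, Lemma 1(b) now gives

$$\tau_c(A_c)\subseteq\mathfrak s_c\subseteq\tau_c(\Gamma_c).$$

Since $\ker\tau_c=A_{c+1}$, it follows that $A_c=\Gamma_cA_{c+1}$. The case $c=1$ is again a tautology. ∎

## 6. Rank three

*Proof of Theorem (2).* Let $w=[x_1,[x_1,[x_2,x_3]]]$. The two endomorphisms $x_1\mapsto w^{\pm1}x_1$ fixing $x_2$ and $x_3$ have matrices $I\pm t_1^2E^1_{23}$. They are mutually inverse, because $(E^1_{23})^2=0$. The first is therefore an element $\mu\in A_3$, a variant of Chein's automorphism, with

$$\tau_3(\mu)=t_1^2E^1_{23}.$$

By Lemmas 1 and 2,

$$\tau_3(\Gamma_3A_4)=[\tau_2(\Gamma_2),\mathfrak g_1]\subseteq[\mathfrak s_2,\mathfrak g_1]=S_1[\mathfrak s_1,\mathfrak g_1].$$

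So it suffices to find a homomorphism $\theta\colon\mathfrak g_3\to\mathbb Z/4$ that vanishes on $S_1[\mathfrak s_1,\mathfrak g_1]$ but not on $t_1^2E^1_{23}$.

**Definition of $\theta$.** Let

$$K=(k_{23}\mid k_{31}\mid k_{12})=\begin{pmatrix}0&t_3&-t_2\\-t_3&0&t_1\\t_2&-t_1&0\end{pmatrix}.$$

Then $\mathfrak g_c$ consists of the products $KX$, where $X$ is a $3\times3$ matrix with entries in $S_{c-1}$. For $c=3$, write $\partial_i=\partial/\partial t_i$ and put

$$\theta(KX)=\sum_{i,j}\partial_i\partial_jX_{ij}\pmod 4.$$

To see that this is well defined, suppose that $KX=0$. Each column $v$ of $X$ satisfies $t_av_b=t_bv_a$ for all $a,b$. Hence $X_{ij}=t_iu_j$ with $u_j\in S_1$. Euler's identity gives $\sum_i\partial_i(t_iu_j)=3u_j+u_j=4u_j$, so the sum defining $\theta$ is divisible by 4.

Since $t_1^2E^1_{23}=K\operatorname{diag}(t_1^2,0,0)$, we have

$$\theta(\tau_3(\mu))=2\neq0.$$

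**Vanishing of $\theta$.** For a constant matrix $P$,

$$\operatorname{tr}(KP)=t_1(P_{32}-P_{23})+t_2(P_{13}-P_{31})+t_3(P_{21}-P_{12}).$$

Thus $KP\in\mathfrak s_1$ exactly when $P$ is symmetric. In that case each row $v$ of $KP$ has zero divergence $\sum_j\partial_jv_j$, since the three divergences are $P_{23}-P_{32}$, $P_{31}-P_{13}$ and $P_{12}-P_{21}$.

The group $S_1[\mathfrak s_1,\mathfrak g_1]$ is therefore spanned by the matrices

$$t_l[KP,KQ]=K(t_lN),\qquad N=PKQ-QKP,$$

where $P,Q$ are constant and $P$ is symmetric. The entries of $N$ are linear, so

$$\sum_{i,j}\partial_i\partial_j(t_lN_{ij})=\sum_j\partial_j(N+N^{\mathsf T})_{lj}.$$

The right-hand side is the divergence of row $l$ of $N+N^{\mathsf T}$. Put $W=Q+Q^{\mathsf T}$. As $K^{\mathsf T}=-K$,

$$N+N^{\mathsf T}=P(KW)-W(KP).$$

Both $P$ and $W$ are symmetric, so the rows of $KP$ and $KW$ have zero divergence. The rows of $N+N^{\mathsf T}$ are integer combinations of these rows. Hence $\theta(t_l[KP,KQ])=0$.

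It follows that $\mu\notin\Gamma_3A_4$. ∎
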